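# A short proof of the complexity formula for polytopal cut and project sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koivusalo and Walton proved that a cut and project set with a convex polytopal window has $\asymp r^\alpha$ patches of radius $r$, for an explicit integer $\alpha$. We give a short, self-contained proof. Each term in their formula for $\alpha$ is the dimension of a projection of the physical space. Because of this, one volume comparison replaces the group-theoretic constructions in both the upper and the lower bound.

## 1. Introduction

### The theorem

Let $d,n\ge1$ and $E=\mathbb R^d\times\mathbb R^n$, and write points of $E$ as $z=(z_\vee,z^*)$. Identify the physical space $\mathbb R^d$ with $E_\vee=\mathbb R^d\times\{0\}$, and let $B_r\subset E_\vee$ be its closed ball of radius $r$ about $0$.

Let $\Gamma\subset E$ be a lattice such that $\gamma\mapsto\gamma_\vee$ is injective on $\Gamma$ and $\Gamma^*=\{\gamma^*:\gamma\in\Gamma\}$ is dense in $\mathbb R^n$. The *window* is a compact convex polytope with non-empty interior,
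$$W=\{x\in\mathbb R^n:\ \ell_i(x)\le c_i\ \text{ for } i=1,\dots,m\},$$
where the $\ell_i$ are linear forms and no inequality is redundant. The *cut and project set* and its *complexity function* are
$$\Lambda=\{\gamma_\vee:\gamma\in\Gamma,\ \gamma^*\in W\},\qquad p(r)=\#\{(\Lambda-y)\cap B_r:\ y\in\Lambda\}.$$

The *stabiliser* of the hyperplane $H_i=\{\ell_i=c_i\}$ is $\Gamma_i=\{\gamma\in\Gamma:\ell_i(\gamma^*)=0\}$. Put
$$\beta_i=\dim\operatorname{span}_{\mathbb R}\Gamma_i^*,\qquad a_i=d-\operatorname{rk}\Gamma_i+\beta_i .$$
A *flag* is a set $f$ of $n$ indices such that the forms $\ell_i$, $i\in f$, are linearly independent. Equivalently, the corresponding $H_i$ meet in a single point. We write $F\asymp G$ if $F/G$ lies between two positive constants for all large $r$.

**Theorem** (Koivusalo–Walton [KW1, Theorem 6.1]).
$$p(r)\asymp r^\alpha,\qquad\text{where}\quad \alpha=\max_{f\text{ a flag}}\ \sum_{i\in f}a_i .$$

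We prove this in full. We do not assume that $\Lambda$ is aperiodic, or that $\Gamma^*$ avoids $\partial W$. Translates of the lattice are also covered, since translating $\Gamma$ amounts to translating $W$ and $\Lambda$.

### Previous work

Julien [J] found the exponent for almost canonical windows. Koivusalo and Walton [KW1] repaired a gap in his argument and proved the theorem above. Walton [W, Theorem 2.6] adapted their proof to non-convex and labelled windows. Kaiser [K] proved an analogue in two-step nilpotent groups, assuming that all stabilisers are trivial. To my knowledge, the argument of [KW1], with its adaptation in [W], is the only previous proof for arbitrary stabilisers.

### What is new

The contribution is a simpler proof. The central task is to count the relevant lattice translates of each $H_i$, called *cuts*. The new step, Lemma 1, does this by projecting $E$ along the real span of $\Gamma_i$. The cuts become a uniformly discrete set at bounded distance from an $a_i$-dimensional ellipsoid of size $r$, so there are $\asymp r^{a_i}$ of them. This gives both bounds at once.

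| Step | In [KW1] | Here |
|---|---|---|
| Upper bound on cuts | An adapted basis, and a quotient group split into free and torsion parts (Lemmas 6.6, 6.7) | Lemma 1 |
| Lower bound on cuts | An adapted basis generating a sufficiently dense lattice, and two complementary subgroups (Lemma 6.11) | Lemma 1 |
| Lower bound on patches | A grid in a box built from translates of $W$ and its complement (Lemmas 6.8, 6.10) | A grid in any small box |
| Upper bound on patches | Acceptance domains, cut regions, faces of polyhedra and a vertex count (Corollary 2.2, Proposition 5.6, Lemmas 5.8, 6.5) | A short induction (Lemma 2) |

Several ideas are borrowed. Extending facets to hyperplanes for the upper bound, and using a grid for the lower bound, come from [J, KW1]. Kaiser [K] also obtains his lower bound in a small neighbourhood that is not built from windows. Step (b) of Lemma 1 is the classical relative density of model sets [M]. Lemma 2 is a form of the standard deletion–restriction argument [S, Lecture 2]. Everything we use is proved below, and Section 2 is the entire proof.

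## 2. Proof of the theorem

For $x\in W$ put
$$P_r(x)=\{\gamma\in\Gamma:\ |\gamma_\vee|\le r,\ x+\gamma^*\in W\}.$$
If $\lambda\in\Gamma$ and $\lambda^*\in W$, then $(\Lambda-\lambda_\vee)\cap B_r$ is the image of $P_r(\lambda^*)$ under the injective map $\gamma\mapsto\gamma_\vee$. Hence
$$p(r)=\#\{P_r(x):\ x\in W\cap\Gamma^*\}.\tag{1}$$

### 2.1 Counting cuts

For $U\subset\mathbb R^n$ let
$$S(r,U)=\{\gamma\in\Gamma:\ |\gamma_\vee|\le r,\ \gamma^*\in U\},\qquad N_i(r,U)=\#\{\ell_i(\gamma^*):\ \gamma\in S(r,U)\}.$$

Let $V_i\subset E$ be the real span of $\Gamma_i$, and let $q_i:E\to E$ be the orthogonal projection with kernel $V_i$. Since $\Gamma_i$ is discrete, $\dim V_i=\operatorname{rk}\Gamma_i$. On $V_i$, the map $z\mapsto z^*$ has rank $\beta_i$ and kernel $V_i\cap E_\vee$. Therefore
$$\dim q_i(E_\vee)=d-\dim(V_i\cap E_\vee)=a_i.\tag{2}$$

**Lemma 1.** *If $U$ is bounded and has non-empty interior, then $N_i(r,U)\asymp r^{a_i}$.*

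*Proof.* Write $q=q_i$ and $X=q(S(r,U))$. The form $z\mapsto\ell_i(z^*)$ vanishes on $V_i$, so $\Gamma\cap V_i=\Gamma_i$. Thus two lattice points give the same value of this form exactly when they have the same image under $q$. So $N_i(r,U)=\#X$.

(a) *There is $\delta>0$ such that distinct points of $q(\Gamma)$ are at least $2\delta$ apart.*

Since $\Gamma_i$ spans $V_i$, we have $V_i=\Gamma_i+F$ for some bounded set $F$. If $\gamma\in\Gamma$ and $|q(\gamma)|\le1$, then subtracting an element of $\Gamma_i$ moves $\gamma$ to within distance $1$ of $F$ without changing $q(\gamma)$. Only finitely many lattice points lie there. So the group $q(\Gamma)$ has finitely many elements of norm at most $1$, which proves (a).

(b) *For large $r$, the Hausdorff distance between $S(r,U)$ and $B_r$ is at most a constant $C$.*

The sets
$$G_R=\{z\in E:\ |\gamma_\vee-z_\vee|<R\ \text{ and }\ \gamma^*-z^*\in\operatorname{int}U\ \text{ for some }\gamma\in\Gamma\}$$
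are open, $\Gamma$-invariant and increasing in $R$. They cover $E$ because $\Gamma^*$ is dense. As $E/\Gamma$ is compact, $G_R=E$ for some $R$. Put $u=\sup_{x\in U}|x|$. For $r\ge R$, every point of $B_{r-R}$ is then within $R+u$ of $S(r,U)$. Conversely, every point of $S(r,U)$ is within $u$ of $B_r$. So $C=2R+u$ works.

(c) *Compare volumes.*

By (2), $D=q(B_r)$ is the dilate by $r$ of a fixed solid ellipsoid of dimension $a_i$ (a point if $a_i=0$). So for each fixed $t>0$, the $t$-neighbourhood of $D$ in $E$ has volume $\asymp r^{a_i}$. Since $q$ does not increase distances, (b) shows that $X$ is within Hausdorff distance $C$ of $D$.

The open balls of radius $\delta$ about the points of $X$ are disjoint and lie in the $(C+\delta)$-neighbourhood of $D$. The balls of radius $C+1$ about the same points cover the $1$-neighbourhood of $D$. Hence $\#X\asymp r^{a_i}$. ∎

### 2.2 The lower bound

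Translating $W$ by an element of $\Gamma^*$ only translates $\Lambda$, so we may assume $0\in\operatorname{int}W$. Choose $w_i$ in the relative interior of the facet $W\cap H_i$. Near $w_i$, the window coincides with the half-space $\{\ell_i\le c_i\}$.

Fix a flag $f$ attaining $\alpha$, and use $(\ell_i)_{i\in f}$ as coordinates on $\mathbb R^n$. In these coordinates, take a box $Q=(-\varepsilon,\varepsilon)^n\subset W$ so small that, for each $i\in f$, the window coincides with $\{\ell_i\le c_i\}$ on $w_i+2Q$. If $x\in Q$ and $\gamma\in S(r,w_i+Q)$, then $x+\gamma^*\in w_i+2Q$, and so
$$\gamma\in P_r(x)\iff \ell_i(x)\le c_i-\ell_i(\gamma^*).\tag{3}$$

The thresholds $c_i-\ell_i(\gamma^*)$ take $N_i(r,w_i+Q)$ distinct values. They all lie in $(-\varepsilon,\varepsilon)$, because $\ell_i(w_i)=c_i$. For each $i\in f$, cut $Q$ at these values of the $i$-th coordinate.

Each open box of the resulting grid contains a point of $\Gamma^*$. By (3), points $x$ in different boxes have different sets $P_r(x)$. So (1) and Lemma 1 give
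$$p(r)\ \ge\ \prod_{i\in f}\bigl(1+N_i(r,w_i+Q)\bigr)\ \asymp\ r^\alpha.\tag{4}$$

### 2.3 The upper bound

Let $g_1,\dots,g_M$ be affine functions on a finite-dimensional real affine space $A$. The *pattern* of $x\in A$ is the set $\{j:g_j(x)\le0\}$. Call a set of indices *independent* if the corresponding linear parts are linearly independent. The empty set is independent.

**Lemma 2.** *The number of patterns is at most the number of independent sets.*

*Proof.* Induct on $M$, for all $A$ at once. For $M=0$ both numbers are $1$. If $g_M$ is constant, deleting it changes neither number.

Otherwise, let $A'$ be the hyperplane $\{g_M=0\}$. The points with a given pattern for $g_1,\dots,g_{M-1}$ form a convex set, and $g_M$ can split this set in two only if the set meets $A'$. So the number of patterns is at most the number of patterns of $g_1,\dots,g_{M-1}$ on $A$, plus their number on $A'$.

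By induction, the first term is at most the number of independent sets not containing $M$. The second is at most the number containing $M$, since $J\subset\{1,\dots,M-1\}$ is independent on $A'$ exactly when $J\cup\{M\}$ is independent on $A$. ∎

For $x\in W$ we have $P_r(x)\subset S(r,W-W)$. So $P_r(x)$ is determined by the pattern of $x$ for the functions
$$x\mapsto\ell_i(x)+\ell_i(\gamma^*)-c_i\qquad\bigl(1\le i\le m,\ \ \gamma\in S(r,W-W)\bigr).$$
For each $i$ there are $N_i(r,W-W)$ distinct such functions, all with linear part $\ell_i$. An independent set contains at most one of them for each $i$. The indices $i$ that it uses lie in a flag, because the $\ell_i$ span the dual space ($W$ is bounded). So (1) and Lemmas 2 and 1 give
$$p(r)\ \le\ \sum_{f\text{ a flag}}\ \prod_{i\in f}\bigl(1+N_i(r,W-W)\bigr)\ \asymp\ r^\alpha.\tag{5}$$
Together, (4) and (5) prove the theorem. ∎

## 3. Further consequences of the proof

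This section is not needed for the theorem. It shows that the same argument gives the known complements to it, and a version for patches of any convex shape.

### 3.1 The range of the exponent

The group of periods of $\Lambda$ is $\Pi=\Gamma\cap E_\vee$. Indeed, elements of $\Pi$ are clearly periods. Conversely, a period has the form $\gamma_\vee$, where adding $\gamma^*$ preserves the non-empty bounded set $W\cap\Gamma^*$. This forces $\gamma^*=0$.

Let $\rho=\operatorname{rk}\Pi$. Then
$$d-\rho\ \le\ \alpha\ \le\ n(d-\rho).$$
For aperiodic sets this reads $d\le\alpha\le nd$, as in [KW1, KW2].

To prove it, recall from (2) that $a_i$ is the codimension of $V_i\cap E_\vee$ in $E_\vee$. This subspace contains $\Pi$, so $a_i\le d-\rho$, which gives the upper bound.

The $V_i$ are rational with respect to a basis of $\Gamma$. So for a flag $f$, the subspace $\bigcap_{i\in f}V_i$ is spanned by its lattice points, which form the group $\bigcap_{i\in f}\Gamma_i=\Pi$. Codimension is subadditive under intersection, so $d-\rho\le\sum_{i\in f}a_i$.

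### 3.2 Non-convex and labelled windows

In Walton's setting [W], $W=W_1\cup\dots\cup W_s$, where each $W_j$ is compact and is the closure of its non-empty interior. The boundaries of the $W_j$ lie in finitely many hyperplanes $H_i=\{\ell_i=c_i\}$. Each $H_i$ contains a point $w_i$ near which some $W_{j(i)}$ coincides with $\{\ell_i\le c_i\}$. Patches record labels, so each $\gamma\in P_r(x)$ carries the label $\{j:x+\gamma^*\in W_j\}$.

The formula for $\alpha$ holds here too [W, Theorem 2.6], and our proof needs only two changes.

* In (3), replace "$\gamma\in P_r(x)$" by "$x+\gamma^*\in W_{j(i)}$". This condition can be read from the labelled patch, so (4) holds.
* Each component of $\mathbb R^n\setminus\bigcup_i H_i$ lies inside or outside $W_j$, so $W_j$ is a union of closures of such components. The label of a point therefore depends only on which inequalities $\pm(\ell_i-c_i)\le0$ it satisfies. Applying Lemma 2 with both signs gives (5) with $2N_i$ in place of $N_i$.

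### 3.3 Patches of any convex shape

For $\Omega\subset E_\vee$, let $p(\Omega)$ be the number of sets $(\Lambda-y)\cap\Omega$ with $y\in\Lambda$. There is $R_0$ such that, for all compact convex $\Omega\supset B_{R_0}$,
$$p(\Omega)\ \asymp\ \max_{f\text{ a flag}}\ \prod_{i\in f}\operatorname{vol}_{a_i}\bigl(q_i(\Omega)\bigr),$$
with constants independent of $\Omega$. Here the $0$-dimensional volume of a point is $1$.

Indeed, the inequalities in (4) and (5) did not use the shape of $B_r$, and they involve only finitely many sets $U$. Take $R$ as in Lemma 1(b) for all of these sets, and put $R_0=2R$. Convexity gives $\tfrac12\Omega+B_R\subset\Omega$.

Now follow the proof of Lemma 1 with $\Omega$ in place of $B_r$, and with $D=q_i(\Omega)$. Every point of $X$ is within $C$ of $D$, and every point of $\tfrac12D$ is within $C$ of $X$. The set $D$ is convex and contains a fixed ball about $0$ in $q_i(E_\vee)$. So for fixed $t>0$, the $t$-neighbourhoods in $E$ of both $D$ and $\tfrac12D$ have volume $\asymp\operatorname{vol}_{a_i}(D)$. Step (c) then gives $\#X\asymp\operatorname{vol}_{a_i}(D)$, and the claim follows from (5) and from (4) applied to each flag.
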